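\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}
\usepackage{lmodern}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{\large Non-resonant Robin angles\\[\smallskipamount] via a Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pankrashkin has recently shown that three properties of a convex sector with an attractive Robin boundary condition are equivalent: the non-resonance bound on truncated sectors, the absence of bounded solutions at the bottom of the essential spectrum, and the local constancy of the number of discrete eigenvalues as a function of the angle. This settled a conjecture of Dauge and Lafranche. We give a short proof of his theorem. In oblique coordinates the angle enters the quadratic form through a single coefficient. Away from the jumps of the counting function this yields a Hardy inequality on a subspace of the right codimension, and one localization transfers it to the truncated sectors. No limits of eigenfunctions, elliptic estimates or Green functions are needed.
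\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $R^\Omega_\alpha$ be the Laplacian in a bounded domain $\Omega$ with the Robin condition $\partial_\nu u=\alpha u$, where $\nu$ is the outer unit normal. We write $E_j(\cdot)$ for the $j$-th eigenvalue of an operator, counted in non-decreasing order with multiplicities. The behavior of $E_j(R^\Omega_\alpha)$ as $\alpha\to\infty$ depends strongly on the regularity of $\partial\Omega$. For smooth domains it is described by an effective operator on the boundary which involves the mean curvature \cite{pp}. For polygons the lowest eigenvalues are produced by the corners \cite{khalile,lp}, and the model operator for a convex corner is the Laplacian $T_\theta$ in the sector
\[
\cS_\theta:=\big\{(x_1,x_2):\ |\arg(x_1+\rmi x_2)|<\theta\big\},\qquad \theta\in\big(0,\tfrac\pi2\big),
\]
with the boundary condition $\partial_\nu u=u$. Its essential spectrum is $[-1,\infty)$, and below $-1$ it has a finite number $\kappa(\theta)$ of eigenvalues \cite{khp}.

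To describe the eigenvalues that follow the corner-induced ones, Khalile, Ourmi\`eres-Bonafos and Pankrashkin \cite{kobp} used truncated sectors. Take the two points of $\partial\cS_\theta$ at distance $r$ from the vertex and draw the inner normals from them up to the bisector. This cuts off a quadrangle $\cS^r_\theta$. Let $N^r_\theta$ be the Laplacian in $\cS^r_\theta$ with $\partial_\nu u=u$ on the two sides contained in $\partial\cS_\theta$ and with the Neumann condition on the other two sides. The half-angle $\theta$ is \emph{non-resonant} if there is $C>0$ such that
\begin{equation}\label{eq-nonres}
E_{\kappa(\theta)+1}(N^r_\theta)\ge-1+\frac{C}{r^2}\quad\text{for all sufficiently large }r.
\end{equation}
By \cite[Thm.~1.1]{kobp}, if all convex corners of a polygon $\Omega$ are non-resonant and $J$ is the sum of $\kappa$ over these corners, then $E_{J+n}(R^\Omega_\alpha)+\alpha^2$ converges to the $n$-th eigenvalue of the direct sum of the Dirichlet Laplacians on the sides. The same paper verifies \eqref{eq-nonres} for $\theta\ge\frac\pi4$ and disproves it for $\theta=\frac\pi6$. On the basis of numerical experiments, Dauge and Lafranche conjectured that \eqref{eq-nonres} can fail only at the jumps of $\kappa$; see the account in \cite{p26}. Pankrashkin \cite{p26} proved this with the help of the following notion, whose analog for waveguides is studied in \cite{bakh,p17}.

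\begin{definition}
A \emph{threshold resonance} of $T_\theta$ is a non-zero function $F\in L^\infty(\cS_\theta)$ which is of class $H^1$ on the bounded subdomains of $\cS_\theta$ and solves $\Delta F=F$, $\partial_\nu F=F$ weakly, that is,
\begin{equation}\label{eq-weak}
\int_{\cS_\theta}(\nabla F\cdot\nabla\varphi+F\varphi)=\int_{\partial\cS_\theta}F\varphi\dd s
\end{equation}
for every $\varphi\in H^1(\cS_\theta)$ with bounded support.
\end{definition}

The purpose of this note is to give a short proof of the main result of \cite{p26}.

\begin{theorem}[Pankrashkin]\label{thm-main}
Let $\theta\in(0,\frac\pi2)$. The following conditions are equivalent:
\begin{itemize}
\item[(A)] the bound \eqref{eq-nonres} holds with some $C>0$,
\item[(B)] $T_\theta$ has no threshold resonance,
\item[(C)] $\kappa$ is constant in a neighborhood of $\theta$.
\end{itemize}
\end{theorem}

The jumps of $\kappa$ are known from the work of Komech, Merzon and Zhevandrov \cite{kmz}, so the theorem gives the complete list of exceptions.

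\begin{corollary}\label{cor-main}
A half-angle $\theta\in(0,\frac\pi2)$ is non-resonant unless it is one of the numbers
\begin{equation}\label{eq-crit}
\theta_n:=\frac{\pi}{2(2n+1)},\qquad n=1,2,3,\dots,
\end{equation}
and none of these numbers is non-resonant.
\end{corollary}

In \cite{p26} the equivalences (B)$\iff$(C) and (A)$\iff$(B) are established separately, and most of the work goes into (B)$\implies$(A). There, a threshold resonance is obtained as a limit of eigenfunctions of truncated sectors. The proof that this limit is not zero uses uniform elliptic estimates, Agmon estimates and resolvent bounds on half-strips.

We prove instead the cycle (C)$\implies$(A)$\implies$(B)$\implies$(C), in which no solution has to be constructed by a limit. Section~\ref{sec2} contains the notation and two inequalities obtained by integration along lines. In Section~\ref{sec3} we pass directly from (C) to (A). The key point is the identity \eqref{eq-key}, which compares two sectors and gains a fixed fraction of the whole kinetic energy. In Section~\ref{sec4} we deduce (B) from (A) by a growth argument, and we close the cycle with Ursell's explicit solutions \cite{ursell}. The results of \cite{kmz} enter the proof of Theorem~\ref{thm-main} only in this last step, where they play the same role as in \cite{p26}. No result of \cite{p26} is used. That paper also contains some complements to Theorem~\ref{thm-main}. We recover its constant in \eqref{eq-nonres} in Remark~\ref{rem-const}, but we do not discuss concave sectors or the finer information at the angles $\theta_n$.

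Several ingredients come from earlier work. Sectors are compared by a linear change of variables in \cite[Sec.~3.3]{khp} and \cite[Sec.~3]{p26}; the map used there is a dilation along the boundary, which gains the tangential derivative only. The completion of the square in \eqref{eq-qab} appears in \cite[Sec.~3]{p26}. The IMS localization is standard and is applied to sectors in \cite[Sec.~3.2]{khp}. Detecting threshold effects by a small reduction of the kinetic energy, and absorbing localization errors by a Hardy inequality, are familiar devices for few-body Schr\"odinger operators, going back to Yafaev and to Vugalter and Zhislin; see \cite{bbv} and the references there. Step~(a) in the proof of Proposition~\ref{prop-AB} is the test function argument of \cite[Sec.~4]{p26}, cf.\ also \cite{p17}, and the remaining steps are in the spirit of the classical Saint-Venant estimates.

\section{Preparations}\label{sec2}

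\subsection{Known facts on infinite sectors}

All functions are real-valued. The operator $T_\theta$ is generated by the closed semibounded form
\[
H^1(\cS_\theta)\ni u\mapsto\int_{\cS_\theta}|\nabla u|^2-\int_{\partial\cS_\theta}u^2\dd s.
\]
We use the following published results.

\begin{proposition}\label{prop-known}
Let $\theta\in(0,\frac\pi2)$.
\begin{itemize}
\item[(i)] The essential spectrum of $T_\theta$ is $[-1,\infty)$, and the total multiplicity $\kappa(\theta)$ of its eigenvalues below $-1$ is finite \cite{khp}.
\item[(ii)] These eigenvalues are simple and equal to $-1/\sin^2\big((2k-1)\theta\big)$, where $k$ runs through the positive integers with $(2k-1)\theta<\frac\pi2$ \cite{kmz}. In particular, \textup{(C)} fails exactly at the angles \eqref{eq-crit}.
\end{itemize}
\end{proposition}

The paper \cite{kmz} deals with one half of the sector, with the Neumann condition on the bisector. This problem has the same eigenvalues below $-1$ as $T_\theta$, see \cite[Sec.~3.1]{khp}.

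\subsection{Coordinates and quadratic forms}

Fix $\theta\in(0,\frac\pi2)$ and put
\[
t:=\tan\theta,\qquad x:=x_1\cos\theta+|x_2|\sin\theta,\qquad y:=x_1\sin\theta-|x_2|\cos\theta.
\]
On each of the two halves $\cS_\theta\cap\{\pm x_2>0\}$, the pair $(x,y)$ is a Cartesian coordinate system. It identifies that half with $\{0<y<tx\}$, the Robin boundary with $\{y=0\}$, and the bisector with $\{y=tx\}$. The symbol $\sum_\pm$ stands for the sum over the two halves, and $u_x$, $u_y$ are the partial derivatives taken in each half. The function $x$ is Lipschitz on the whole sector, $|\nabla x|=1$ almost everywhere, and
\[
\cS^r_\theta=\cS_\theta\cap\{x<r\}.
\]
We also allow $r=\infty$, so that $\cS^\infty_\theta=\cS_\theta$. For $u\in H^1(\cS^r_\theta)$ let $\|u\|_r$ be the norm in $L^2(\cS^r_\theta)$, and set
\begin{align*}
q_r(u)&:=\int_{\cS^r_\theta}\big(|\nabla u|^2+u^2\big)-\sum_\pm\int_0^r u(x,0)^2\dd x,
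& h_r(u)&:=\int_{\cS^r_\theta}\frac{u^2}{(1+x)^2},\\
a_r(u)&:=\int_{\cS^r_\theta}\big(u_x^2+(u_y+u)^2\big),
& b_r(u)&:=\sum_\pm\int_0^r u(x,tx)^2\dd x.
\end{align*}
Thus $q_\infty$ is the form of $T_\theta+1$, and for finite $r$ the form of $N^r_\theta+1$ is $q_r$. Since $\int_0^{tx}2uu_y\dd y=u(x,tx)^2-u(x,0)^2$, we have
\begin{equation}\label{eq-qab}
q_r=a_r-b_r.
\end{equation}
By the min-max principle, the inequality $E_{k+1}(N^r_\theta)\ge-1+\lambda$ holds if and only if $q_r(u)\ge\lambda\|u\|_r^2$ on some subspace of $H^1(\cS^r_\theta)$ of codimension at most $k$.

\subsection{Two estimates along lines}

The first estimate is the Hardy inequality on the lines $y=\mathrm{const}$. Put $K:=4+2t$.

\begin{lemma}\label{lem-hardy}
For all $r\in(0,\infty]$ and $u\in H^1(\cS^r_\theta)$ one has
\begin{equation}\label{eq-hardy}
h_r(u)\le K\big(a_r(u)+b_r(u)\big).
\end{equation}
In particular, if $q_r(u)\ge\delta a_r(u)$ with some $\delta>0$, then $q_r(u)\ge\frac{\delta}{2K}h_r(u)$.
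\end{lemma}

\begin{proof}
For $0\le x_0<r$ and $g\in H^1(x_0,r)$, an integration by parts gives
\begin{align*}
\int_{x_0}^r\frac{g^2}{(1+x)^2}\dd x&\le g(x_0)^2+\int_{x_0}^r\frac{2gg'}{1+x}\dd x\\
&\le g(x_0)^2+\frac12\int_{x_0}^r\frac{g^2}{(1+x)^2}\dd x+2\int_{x_0}^r (g')^2\dd x.
\end{align*}
Take $g=u(\cdot,y)$ and $x_0=y/t$, integrate over $y\in(0,tr)$, and add the two halves. The result is $h_r(u)\le 2t\,b_r(u)+4a_r(u)$, which implies \eqref{eq-hardy}. If $q_r(u)\ge\delta a_r(u)$, then $b_r(u)\le a_r(u)$ by \eqref{eq-qab}, so $h_r(u)\le 2Ka_r(u)\le 2Kq_r(u)/\delta$.
\end{proof}

The second estimate uses the lines $x=\mathrm{const}$. It shows that $a_r$ dominates $b_r$ far from the vertex.

\begin{lemma}\label{lem-far}
There is $R>0$ such that $q_r(u)\ge\frac18a_r(u)$ for all $r>R$ and all $u\in H^1(\cS^r_\theta)$ vanishing on $\cS^R_\theta$.
\end{lemma}

\begin{proof}
Let $\ell\ge1$ and $f\in H^1(0,\ell)$, and choose $z\in(0,1)$ with $|f(z)|\le\|f\|_{L^2(0,\ell)}$. From
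\[
f(\ell)=e^{z-\ell}f(z)+\int_z^\ell e^{y-\ell}(f'+f)\dd y
\]
we get $|f(\ell)|\le e^{1-\ell}\|f\|_{L^2(0,\ell)}+2^{-1/2}\|f'+f\|_{L^2(0,\ell)}$. As $(A+B)^2\le3A^2+\frac32B^2$, it follows that
\begin{equation}\label{eq-line}
f(\ell)^2\le 3e^{2-2\ell}\int_0^\ell f^2\dd y+\frac34\int_0^\ell(f'+f)^2\dd y.
\end{equation}
Choose $R\ge1/t$ so large that $3e^{2-2tx}(1+x)^2\le\frac1{15K}$ for $x\ge R$. Apply \eqref{eq-line} with $f=u(x,\cdot)$ and $\ell=tx$, integrate over $x\in(R,r)$, add the two halves, and use \eqref{eq-hardy}:
\[
b_r(u)\le\frac{h_r(u)}{15K}+\frac34a_r(u)\le\frac{a_r(u)+b_r(u)}{15}+\frac34a_r(u).
\]
Hence $b_r(u)\le\frac78a_r(u)$, and \eqref{eq-qab} gives the claim.
\end{proof}

\section{Eigenvalue counting function and non-resonant angles}\label{sec3}

This section proves (C)$\implies$(A) in the following form.

\begin{proposition}\label{prop-CA}
Suppose that $\kappa(\theta')=\kappa(\theta)$ for some $\theta'\in(0,\theta)$. Then there is $c>0$ such that
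\[
E_{\kappa(\theta)+1}(N^r_\theta)\ge-1+\frac{c}{(1+r)^2}\quad\text{for all sufficiently large }r.
\]
\end{proposition}

\subsection{Comparison of two sectors}

\begin{lemma}\label{lem-compare}
Let $0<\theta'<\theta$. There is a subspace $L\subset H^1(\cS_\theta)$ of codimension at most $\kappa(\theta')$ such that
\[
q_\infty(u)\ge\delta a_\infty(u)\quad\text{for all }u\in L,\qquad \delta:=\frac12\Big(1-\frac{\cos\theta}{\cos\theta'}\Big)>0.
\]
\end{lemma}

\begin{proof}
We take as coordinates the distance $y$ to the boundary and the distance
\[
p:=|x_2|=x\sin\theta-y\cos\theta
\]
to the bisector. In the coordinates $(p,y)$ each half of $\cS_\theta$ becomes the quadrant $Q:=(0,\infty)^2$. A function $u\in H^1(\cS_\theta)$ is then the same thing as a pair of functions $v_\pm\in H^1(Q)$ with equal traces on $\{p=0\}$. This description does not involve $\theta$, so the same pair defines a function $\widetilde u\in H^1(\cS_{\theta'})$, which depends linearly on $u$.

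Put $\xi_\pm:=\partial_pv_\pm$, $\eta_\pm:=\partial_yv_\pm+v_\pm$ and
\[
D:=\sum_\pm\int_Q(\xi_\pm^2+\eta_\pm^2),\qquad X:=\sum_\pm\int_Q2\xi_\pm\eta_\pm,\qquad B:=\sum_\pm\int_0^\infty v_\pm(0,y)^2\dd y.
\]
In each half we have $u_x=\xi_\pm\sin\theta$ and $u_y+u=\eta_\pm-\xi_\pm\cos\theta$, and the area element is $\mathrm{d}p\,\mathrm{d}y/\sin\theta$. Using $|X|\le D$ we find
\begin{equation}\label{eq-aD}
a_\infty(u)=\frac{D-X\cos\theta}{\sin\theta}\le\frac{2D}{\sin\theta},\qquad b_\infty(u)=B\cot\theta.
\end{equation}
Together with \eqref{eq-qab} this gives
\begin{equation}\label{eq-key}
q_\infty(u)\tan\theta=\frac{D}{\cos\theta}-X-B.
\end{equation}
The same identity holds for the form $\widetilde q$ of $T_{\theta'}+1$ and the function $\widetilde u$, with $\theta'$ in place of $\theta$ and with the same numbers $D$, $X$, $B$. Subtracting, we obtain
\[
q_\infty(u)\tan\theta-\widetilde q(\widetilde u)\tan\theta'=\Big(\frac1{\cos\theta}-\frac1{\cos\theta'}\Big)D=\frac{2\delta D}{\cos\theta}.
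\]
Let $L$ consist of those $u$ for which $\widetilde u$ is orthogonal in $L^2(\cS_{\theta'})$ to the $\kappa(\theta')$ eigenfunctions of $T_{\theta'}$ with eigenvalues below $-1$. For $u\in L$ the spectral theorem gives $\widetilde q(\widetilde u)\ge0$. Hence $q_\infty(u)\ge2\delta D/\sin\theta\ge\delta a_\infty(u)$ by \eqref{eq-aD}.
\end{proof}

\subsection{Passing to truncated sectors}

\begin{proof}[\bf Proof of Proposition~\ref{prop-CA}]
Take $L$ and $\delta$ from Lemma~\ref{lem-compare} and $R$ from Lemma~\ref{lem-far}, and put $c:=\min\{\delta,\frac18\}/(4K)$. By Lemma~\ref{lem-hardy},
\begin{align}
q_\infty(u)&\ge2c\,h_\infty(u)&&\text{if }u\in L,\label{eq-in}\\
q_r(u)&\ge2c\,h_r(u)&&\text{if }r>R\text{ and }u\in H^1(\cS^r_\theta)\text{ vanishes on }\cS^R_\theta.\label{eq-out}
\end{align}
Define a Lipschitz function $\phi$ of the variable $x$ by
\begin{equation}\label{eq-phi}
\phi(x):=0\ \text{ for }x\le R,\qquad
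\phi(x):=\min\Big\{\frac\pi2,\ \sqrt c\,\log\frac{1+x}{1+R}\Big\}\ \text{ for }x>R.
\end{equation}
Then $\phi'(x)^2\le c/(1+x)^2$, and there is $\rho>R$ such that $\phi(x)=\frac\pi2$ for $x\ge\rho$.

For $r>\rho$ and $u\in H^1(\cS^r_\theta)$ set $u_1:=u\cos\phi$ and $u_2:=u\sin\phi$. The function $u_1$ vanishes for $x\ge\rho$, and we extend it by zero to an element of $H^1(\cS_\theta)$. The function $u_2$ vanishes on $\cS^R_\theta$. We have $u_1^2+u_2^2=u^2$ and $|\nabla u_1|^2+|\nabla u_2|^2=|\nabla u|^2+(\phi')^2u^2$, so
\begin{equation}\label{eq-ims}
q_r(u)=q_\infty(u_1)+q_r(u_2)-\int_{\cS^r_\theta}(\phi')^2u^2.
\end{equation}
The subspace $L_r:=\{u\in H^1(\cS^r_\theta):\ u_1\in L\}$ has codimension at most $\kappa(\theta')=\kappa(\theta)$. For $u\in L_r$, the relations \eqref{eq-in}, \eqref{eq-out} and \eqref{eq-ims} give
\[
q_r(u)\ge2c\,h_\infty(u_1)+2c\,h_r(u_2)-c\,h_r(u)=c\,h_r(u)\ge\frac{c}{(1+r)^2}\|u\|_r^2.
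\]
The claim now follows from the min-max principle.
\end{proof}

\section{Threshold resonances}\label{sec4}

It remains to prove (A)$\implies$(B) and (B)$\implies$(C).

\subsection{Growth of solutions at a non-resonant angle}

\begin{proposition}\label{prop-AB}
If \eqref{eq-nonres} holds, then $T_\theta$ has no threshold resonance.
\end{proposition}

\begin{proof}
Suppose that $F$ is a threshold resonance, normalized by $|F|\le1$. Put
\[
m(r):=\sum_\pm\int_0^{tr}F(r,y)^2\dd y,\qquad M(r):=\|F\|_r^2=\int_0^rm(s)\dd s.
\]
We will see that \eqref{eq-nonres} forces $M$ to grow faster than linearly, while the boundedness of $F$ forbids this.

(a) Functions with bounded support are dense in $H^1(\cS_\theta)$. By approximating the eigenfunctions of $T_\theta$, we therefore find $\mu>0$ and a $\kappa(\theta)$-dimensional space $V$ of such functions with $q_\infty(v)\le-\mu\|v\|_{L^2(\cS_\theta)}^2$ for all $v\in V$. Choose $r_0$ so large that the functions of $V$ vanish outside $\cS_\theta^{r_0}$, that $M(r_0)>0$ and $C/r_0^2\le\mu$, and that the inequality in \eqref{eq-nonres} holds for $r\ge r_0$.

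Let $r\ge r_0$. By \eqref{eq-nonres}, we have $q_r(u)\ge Cr^{-2}\|u\|_r^2$ on a subspace of $H^1(\cS^r_\theta)$ of codimension at most $\kappa(\theta)$. This subspace meets $V$ only in $0$, so it is a complement of $V$, and it contains $F+v$ for some $v\in V$. By \eqref{eq-weak} with $\varphi=v$ we have $q_r(F+v)=q_r(F)+q_r(v)$. Consequently,
\begin{equation}\label{eq-qF}
q_r(F)\ge\frac C{r^2}\|F+v\|_r^2+\mu\|v\|_r^2\ge\frac{C}{2r^2}M(r),\qquad r\ge r_0.
\end{equation}

(b) For $r>0$ let $w:=\max\{r-x,0\}$. Taking $\varphi=wF$ in \eqref{eq-weak} gives
\[
\int_{\cS_\theta}w\big(|\nabla F|^2+F^2\big)-\int_{\partial\cS_\theta}wF^2\dd s=\int_{\cS^r_\theta}FF_x.
\]
Since $w=\int_0^r\mathbf 1_{\{x<s\}}\dd s$, the left-hand side equals $\int_0^rq_s(F)\dd s$. On the right-hand side we integrate along the lines $y=\mathrm{const}$ and arrive at
\begin{equation}\label{eq-flux}
2\int_0^rq_s(F)\dd s=m(r)-t\,b_r(F).
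\end{equation}

(c) The quantity $b_r(F)$ is non-decreasing in $r$. Hence \eqref{eq-qF} and \eqref{eq-flux} imply
\begin{equation}\label{eq-growth}
m(r_2)-m(r_1)\ge C\int_{r_1}^{r_2}\frac{M(s)}{s^2}\dd s,\qquad r_0\le r_1<r_2.
\end{equation}
Thus $m$ is strictly increasing on $[r_0,\infty)$, and so $\liminf_{s\to\infty}M(s)/s>0$. The integral in \eqref{eq-growth} then diverges as $r_2\to\infty$. Therefore $m(r)\to\infty$, and $M(s)/s\to\infty$ as $s\to\infty$.

(d) On the other hand, $|F|\le1$ gives $m(r)\le2tr$, and by the definition of $q_s$ it also gives $M(s)\le q_s(F)+2s$. By \eqref{eq-flux},
\[
\int_0^rM(s)\dd s\le\frac{m(r)}2+r^2\le tr+r^2\quad\text{for all }r>0.
\]
This contradicts (c).
\end{proof}

\subsection{Ursell's solutions at the critical angles}

The following construction is due to Ursell \cite{ursell}. We include its verification.

\begin{proposition}\label{prop-ursell}
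If $\theta=\theta_n$ with some $n\ge1$, then $T_\theta$ has a threshold resonance.
\end{proposition}

\begin{proof}
Put $s_j:=\sin\big((2j+1)\theta\big)$. Define $c_0:=1$ and $c_{j+1}:=-c_j(1-s_j)/(1+s_j)$ for $0\le j<n$, and let
\[
F(x_1,x_2):=\sum_{j=-n}^nc_{|j|}\exp\big(-x_1\cos(2j\theta)+x_2\sin(2j\theta)\big).
\]
This function is smooth on $\RR^2$, even in $x_2$, and satisfies $\Delta F=F$. It is not identically zero on $\cS_\theta$, because distinct exponentials are linearly independent. At the point with polar coordinates $(\varrho,\omega)$ the $j$-th exponent equals $-\varrho\cos(\omega+2j\theta)$. In $\cS_\theta$ we have $|\omega+2j\theta|\le(2n+1)\theta=\frac\pi2$, so $F$ is bounded there.

In the upper half of the sector the $j$-th exponent equals $-x\cos\big((2j+1)\theta\big)-ys_j$. On $\{y=0\}$ we have $\partial_\nu=-\partial_y$, hence
\[
F-\partial_\nu F=\sum_{j=-n}^nc_{|j|}(1-s_j)\exp\Big(-x\cos\big((2j+1)\theta\big)\Big).
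\]
The term with $j=n$ vanishes, since $s_n=1$. For $0\le j<n$ the terms with indices $j$ and $-j-1$ contain the same exponential, and their coefficients add up to $c_j(1-s_j)+c_{j+1}(1+s_j)=0$. Thus $\partial_\nu F=F$ on the upper boundary ray, and by symmetry on the lower one as well. Green's formula now gives \eqref{eq-weak}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-main}]
Proposition~\ref{prop-CA} gives (C)$\implies$(A), and Proposition~\ref{prop-AB} gives (A)$\implies$(B). If (C) fails, then $\theta$ is one of the angles \eqref{eq-crit} by Proposition~\ref{prop-known}(ii), and (B) fails by Proposition~\ref{prop-ursell}. This proves the theorem. The corollary follows from (A)$\iff$(C) and Proposition~\ref{prop-known}(ii).
\end{proof}

\begin{remark}\label{rem-const}
As a complement to Theorem~\ref{thm-main}, it is shown in \cite{p26} that under (C) the bound \eqref{eq-nonres} holds with every $C<\frac{\pi^2}4$. This can also be read off from the proof of Proposition~\ref{prop-CA}. Fix $\eps\in(0,c)$, enlarge $R$ so that $3e^{2-2tx}(1+x)^2\le\eps$ for $x\ge R$, and replace $\sqrt c$ by $\sqrt\eps$ in \eqref{eq-phi}. For $u\in L_r$ we still have $q_r(u)\ge c\,h_r(u)$. By \eqref{eq-qab} and \eqref{eq-line},
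\[
q_r(u_2)\ge\|\partial_xu_2\|_r^2+\tfrac13b_r(u_2)-\tfrac43\eps\,h_r(u_2).
\]
Inserting this and \eqref{eq-in} into \eqref{eq-ims}, we get
\[
\Big(1+\frac{3\eps}c\Big)q_r(u)\ge\frac{2c}{(1+\rho)^2}\|u_1\|_r^2+\|\partial_xu_2\|_r^2+\frac13b_r(u_2).
\]
On each line $y=\mathrm{const}$, continue $g=u_2(\cdot,y)$ affinely to the left of $x_0=y/t$ so that it vanishes at $x_0-3t$. This adds $g(x_0)^2/(3t)$ to $\int(g')^2$. The Dirichlet--Neumann Poincar\'e inequality on $(x_0-3t,r)$, integrated in $y$, therefore shows that the sum of the last two terms is at least $\frac{\pi^2}4(r+3t)^{-2}\|u_2\|_r^2$. Since $\|u_1\|_r^2+\|u_2\|_r^2=\|u\|_r^2$, for large $r$ we conclude that
\[
E_{\kappa(\theta)+1}(N^r_\theta)\ge-1+\Big(1+\frac{3\eps}c\Big)^{-1}\frac{\pi^2}{4(r+3t)^2},
\]
and $\eps$ can be taken arbitrarily small.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bakh} F.~L. Bakharev, S.~A. Nazarov: \emph{Criteria for the absence and existence of bounded solutions at the threshold frequency in a junction of quantum waveguides.} arXiv:1705.10481.

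\bibitem{bbv} S.~Barth, A.~Bitter, S.~Vugalter: \emph{The absence of the Efimov effect in systems of one- and two-dimensional particles.} arXiv:2010.08452.

\bibitem{khalile} M.~Khalile: \emph{Spectral asymptotics for Robin Laplacians on polygonal domains.} J. Math. Anal. Appl. {\bf 461} (2018), 1498--1543.

\bibitem{kobp} M.~Khalile, T.~Ourmi\`eres-Bonafos, K.~Pankrashkin: \emph{Effective operators for Robin eigenvalues in domains with corners.} Ann. Inst. Fourier {\bf 70} (2020), 2215--2301.

\bibitem{khp} M.~Khalile, K.~Pankrashkin: \emph{Eigenvalues of Robin Laplacians in infinite sectors.} Math. Nachr. {\bf 291} (2018), 928--965; arXiv:1607.06848.

\bibitem{kmz} A.~I. Komech, A.~E. Merzon, P.~N. Zhevandrov: \emph{On the completeness of Ursell's trapping modes.} Russian J. Math. Phys. {\bf 4} (1996).

\bibitem{lp} M.~Levitin, L.~Parnovski: \emph{On the principal eigenvalue of a Robin problem with a large parameter.} Math. Nachr. {\bf 281} (2008), 272--281.

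\bibitem{p17} K.~Pankrashkin: \emph{Eigenvalue inequalities and absence of threshold resonances for waveguide junctions.} J. Math. Anal. Appl. {\bf 449} (2017), 907--925.

\bibitem{p26} K.~Pankrashkin: \emph{Non-resonant angles in a Robin eigenvalue problem.} arXiv:2610.13601 (2026).

\bibitem{pp} K.~Pankrashkin, N.~Popoff: \emph{An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter.} J. Math. Pures Appl. {\bf 106} (2016), 615--650.

\bibitem{ursell} F.~Ursell: \emph{Edge waves on a sloping beach.} Proc. Roy. Soc. London Ser.~A {\bf 214} (1952), 79--97.

\end{thebibliography}

\end{document}
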